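\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\cpt}{\overline{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}

\title[A short proof of relative stability]{A short proof of relative
  stability for extended geometrically finite representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Weisman proved that an extended geometrically finite representation
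  of a relatively hyperbolic group keeps this property under small
  peripherally stable deformations. We give a short proof of his
  theorem. The graph of the deformed boundary extension is the largest
  invariant subset of a neighborhood of the original graph, and one
  ping-pong argument shows that it has the required dynamics. The
  proof needs no automaton, no contraction estimate and no Lie theory,
  and it applies equally to $C^0$ perturbations of actions on compact
  metrizable spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Anosov representations play the part of convex cocompact groups in
higher rank, and like those groups they survive small deformations.
For geometrically finite groups this can only be true if the cusps are
kept under control. Weisman \cite{Wei22} introduced \emph{extended
  geometrically finite} (EGF) representations as a broad higher-rank
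counterpart of geometrical finiteness. His main theorem says that they
survive every small deformation that satisfies a dynamical condition
on the peripheral subgroups.

The proof in \cite{Wei22} occupies five sections, and builds the new
boundary map one fiber at a time. It constructs an automaton coding
the points of the Bowditch boundary, shows that different codings of a
point fellow-travel, and proves a contraction estimate for
Carath\'eodory-type metrics on domains in flag manifolds. Conical and
parabolic fibers are defined separately and then shown to fit
together.

In this paper we define the whole map at once. Let $E$ be the graph of
the original boundary map, and consider the points whose entire orbit
under the deformed action stays close to $E$. They form a compact
invariant set. So continuity, equivariance and closeness to the
original map come for free, and antipodality is nearly immediate. What
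remains is to show that this set attracts enough orbits. For that we
cut each long group element, along a geodesic, into long pieces taken
from a finite set and finitely many peripheral cosets. The hypothesis
controls each piece, and ping-pong controls the product.

\subsection{Main definitions}
\label{sec:definitions}

The definitions below are those of the revised version of
\cite{Wei22}. Let $(\Gamma,\mc H)$ be a relatively hyperbolic pair,
with $\Gamma$ finitely generated. We write $\bd$ for the Bowditch
boundary and $\cpt=\Gamma\sqcup\bd$ for the associated
compactification. The peripheral subgroups are the stabilizers
$\Gamma_p$ of the parabolic points $p\in\bd$, and they are infinite.

Let $G$ be a semisimple Lie group with no compact factor, let $P$ be a
symmetric parabolic subgroup, and let $M=G/P$. Two points of $M$ are
\emph{opposite} if their stabilizers are opposite parabolic subgroups.
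We give $\Hom(\Gamma,G)$ the topology of pointwise convergence.

\begin{definition}
  \label{defn:egf}
  A \emph{boundary extension} for $\rho\in\Hom(\Gamma,G)$ is a
  continuous equivariant surjection $\phi:\Lambda\to\bd$, defined on a
  closed $\rho(\Gamma)$-invariant set $\Lambda\subset M$, together
  with nonempty open sets $C_z\subset M$ for $z\in\bd$ (the
  \emph{repelling strata}), subject to three conditions.
  \begin{enumerate}
  \item[(A)] The map $\phi$ is \emph{antipodal}: points in different
    fibers are opposite.
  \item[(C1)] If $K\subset\bd$ is compact, then $\phi^{-1}(\bd-K)$
    lies in the interior of $\bigcap_{z\in K}C_z$.
  \item[(C2)] Suppose $\gamma_n\in\Gamma$ and
    $\gamma_n^{\pm1}\to z_\pm\in\bd$. If $K\subset C_{z_-}$ is
    compact and $U\supset\phi^{-1}(z_+)$ is open, then
    $\rho(\gamma_n)K\subset U$ for all large $n$.
  \end{enumerate}
  A representation that has a boundary extension is called \emph{EGF}.
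\end{definition}

Nonemptiness of the strata follows from (C1) unless $\bd$ is a single
point. In that case it is a tacit convention of \cite{Wei22}, without
which every representation would be EGF.

\begin{definition}
  \label{defn:stable}
  Let $\phi$ be a boundary extension for $\rho$. A subspace
  $\mc W\subset\Hom(\Gamma,G)$ containing $\rho$ is \emph{peripherally
    stable at $(\rho,\phi)$} if the following holds for each parabolic
  point $p$. Whenever $K\subset C_p$ is compact,
  $U\supset\phi^{-1}(p)$ is open, and $T\subset\Gamma_p$ is a cofinite
  subset with $\rho(T)K\subset U$, we also have $\sigma(T)K\subset U$
  for all $\sigma$ in some neighborhood of $\rho$ in $\mc W$.
\end{definition}

\subsection{Main results}

Our aim is to prove the following.

\begin{theorem}[{Weisman \cite[Theorem 1.4]{Wei22}}]
  \label{thm:stability}
  Suppose that $\rho:\Gamma\to G$ is EGF with boundary extension
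  $\phi$, and that $\mc W$ is peripherally stable at $(\rho,\phi)$.
  Let $Z\subset\bd$ be compact and let $V\subset G/P$ be an open
  neighborhood of $\phi^{-1}(Z)$. Then $\rho$ has an open neighborhood
  $\mc W'$ in $\mc W$ such that every $\sigma\in\mc W'$ is EGF, with a
  boundary extension $\phi_\sigma$ for which
  $\phi_\sigma^{-1}(Z)\subset V$.
\end{theorem}

We will use only two properties of $G$ and $M$:
\begin{enumerate}
\item[(M1)] $G$ is a metrizable topological group, acting continuously
  on a compact metrizable space $M$.
\item[(M2)] The opposite pairs form an open $G$-invariant subset of
  $M\times M$ which misses the diagonal.
\end{enumerate}
Definitions~\ref{defn:egf} and~\ref{defn:stable} make sense whenever
these hold. For instance, one may take $G=\Homeo(M)$ and let
``opposite'' mean ``distinct.'' By the \emph{graph} of $\phi$ we mean
the compact set
\[
  E=\{(\phi(\eta),\eta):\eta\in\Lambda\}\subset\bd\times M.
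\]

\begin{theorem}
  \label{thm:general}
  Assume \textup{(M1)} and \textup{(M2)}. Let $\phi$ be a boundary
  extension for $\rho$, let $\mc W$ be peripherally stable at
  $(\rho,\phi)$, and let $\Omega\subset\bd\times M$ be an open set
  containing the graph of $\phi$. Then every $\sigma$ in some open
  neighborhood of $\rho$ in $\mc W$ has a boundary extension whose
  graph lies in $\Omega$.
\end{theorem}

Theorem~\ref{thm:stability} is the case in which $M=G/P$ and $\Omega$
is the complement of $Z\times(M-V)$.

\begin{remark}
  The construction in \cite{Wei22} also shows that the fibers over
  conical limit points can be taken to be single flags. This is a
  separate proposition there. It is not required by
  Definition~\ref{defn:egf} or asserted in
  Theorem~\ref{thm:stability}, and we neither use it nor reprove it.
\end{remark}

\subsection{Comparison with earlier work}

The closest earlier work is \cite{Wei22} itself, and we keep two of
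its ideas. One is that peripheral stability preserves a system of
inclusions indexed by finitely many group elements and peripheral
cosets. The other is that antipodality need only be checked on
well-separated pairs of boundary points. The coding method of
\cite{Wei22} descends from Sullivan \cite{Sul85}, Kapovich--Kim--Lee
\cite{KKL19} and Bochi--Potrie--Sambarino \cite{BPS19}. Weisman's Dehn
filling theorem \cite{Wei25}, which generalizes
Theorem~\ref{thm:stability}, relies on the same automaton.

Flow methods give stability under deformations that preserve the
conjugacy classes of the peripheral representations. This was done by
Canary--Zhang--Zimmer \cite{CZZ21} and Zhu--Zimmer \cite{ZZ22} for
relatively Anosov representations, and by Wang \cite{Wan23} for
divergent EGF representations. Stability of boundary actions under
$C^0$ perturbations was proved by Mann--Manning--Weisman
\cite{MMW22,MMW24}, and by Kim \cite{Kim26} for meandering-hyperbolic
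actions. Those proofs also use codings, and they produce
semi-conjugacies defined on the whole space, which
Theorem~\ref{thm:general} does not claim.

The tools that replace the automaton here are classical. The largest
invariant subset of a neighborhood is the basic object of Conley's
theory \cite{Con78}. Defining a semi-conjugacy by tracing orbits is
familiar from Walters \cite{Wal78}; see Doucha \cite{Dou24} for
shadowing on boundaries of hyperbolic groups. Cutting a geodesic into
long pieces is the usual local-to-global strategy, used for Anosov
representations by Kapovich--Leeb--Porti \cite{KLP14}. Our
contribution is to combine these tools on the space $\bd\times M$.

\subsection{Outline of the paper}

Section~\ref{sec:relhyp} recalls standard facts about relatively
hyperbolic groups and derives two lemmas from them. These facts are
the only outside input to the proof of Theorem~\ref{thm:general}.
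Section~\ref{sec:pingpong} contains the ping-pong argument, and
Section~\ref{sec:stability} constructs the deformed boundary
extension.

\section{Relative hyperbolicity}
\label{sec:relhyp}

In this section we fix a separation constant for the action of
$\Gamma$ on $\cpt$, and show how to cut group elements into pieces.

\subsection{The cusped space}

Let $\Pi$ be a finite set of representatives for the orbits of
parabolic points. Peripheral subgroups are finitely generated
\cite{Osi06}, so we can choose a finite symmetric generating set $S$
of $\Gamma$ that contains generators of $\Gamma_p$ for each $p\in\Pi$.
The Groves--Manning \emph{cusped space} $X$ is the graph obtained from
the Cayley graph by attaching a combinatorial horoball along each
coset $g\Gamma_p$, for $g\in\Gamma$ and $p\in\Pi$. We use the
following standard facts. See \cite[Section 3]{GM08}, \cite{Bow12} and
\cite{Hru10} for the first two, and \cite[Theorem 3A]{Tuk94} for the
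third.
\begin{enumerate}
\item[(X1)] The graph $X$ is connected, locally finite and Gromov
  hyperbolic, and left multiplication on $\Gamma$ extends to an
  isometric action on $X$. The Gromov boundary of $X$ is $\bd$, and
  the closure of $\Gamma$ in $X\cup\bd$ is $\cpt$.
\item[(X2)] Each horoball is a hyperbolic graph with exactly one point
  at infinity. If $q$ is a parabolic point, then any sequence of
  distinct elements of $\Gamma_q$ converges to $q$.
\item[(X3)] If $\gamma_n^{\pm1}\to z_\pm\in\bd$, and $x_n\to x\ne z_-$
  in $\cpt$, then $\gamma_nx_n\to z_+$.
\end{enumerate}
Note also that $\gamma_n\to z\in\bd$ implies $g\gamma_nh\to gz$ for
fixed $g,h\in\Gamma$.

A path in $X$ can enter or leave a horoball only through the coset
along which it is attached. Hence, if $u$ and $us$ are consecutive
elements of $\Gamma$ on a geodesic, then
\begin{equation}
  \label{eq:step}
  s\in S\cup\bigcup_{p\in\Pi}\Gamma_p.
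\end{equation}
Moreover every bi-infinite geodesic meets $\Gamma$, since by (X2) it
cannot stay in one horoball.

Write $|\gamma|$ for the distance in $X$ from $1$ to $\gamma$. Then
$|\gamma^{-1}|=|\gamma|$, and only finitely many elements have length
below a given bound. We call a product $a_m\cdots a_1$ \emph{aligned}
if
\[
  |a_m\cdots a_1|=|a_m|+\dots+|a_1|.
\]
By the triangle inequality, an aligned product stays aligned when we
group its factors or pass to a consecutive block of them.

\subsection{The separation constant}

Fix a metric $d$ inducing the topology of the compact space $\cpt$.

\begin{lem}
  \label{lem:delta}
  There is $\delta>0$ with the following properties.
  \begin{enumerate}[\upshape(1)]
  \item If $ba$ is an aligned product and $a,b\ne1$, then
    $d(a,b^{-1})>2\delta$.
  \item For distinct $y,z\in\bd$, there is $g\in\Gamma$ with
    $d(gy,gz)>2\delta$.
  \item For all but finitely many $a\in\Gamma$, every $x\in\cpt$ with
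    $d(x,a^{-1})\ge\delta$ satisfies $d(ax,a)<\delta$.
  \end{enumerate}
\end{lem}

\begin{proof}
  There is $\delta>0$ such that distinct points of $\cpt$ joined by a
  geodesic through $1$ are more than $2\delta$ apart. Otherwise a
  sequence of such pairs would converge to a single point $z$, which
  lies in $\bd$ because the points of $\Gamma$ are isolated. The
  geodesics would then subconverge to a bi-infinite geodesic with both
  ends at $z$, which is impossible.

  In (1), the distance in $X$ from $b^{-1}$ to $a$ is $|ba|=|b|+|a|$,
  so these points are distinct and joined by a geodesic through $1$.
  For (2), choose $g$ so that $g^{-1}$ lies on a geodesic from $y$ to
  $z$. If (3) failed for distinct elements $a_n$ and points $x_n$, we
  could assume $a_n^{\pm1}\to z_\pm$ and $x_n\to x\ne z_-$. By (X3),
  $a_nx_n$ and $a_n$ would have the same limit, a contradiction.
\end{proof}

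We fix this $\delta$ from now on.

\subsection{Cutting group elements}

For an integer $L\ge1$, let $\Sigma_L$ be the set of elements of
length at least $L$ that are \emph{not} an aligned product of two
elements of length at least $L$.

\begin{lem}
  \label{lem:cut}
  Every $\gamma\in\Gamma$ with $|\gamma|\ge L$ is an aligned product
  of elements of $\Sigma_L$. The set $\Sigma_L$ is covered by a finite
  set and finitely many left cosets of peripheral subgroups.
\end{lem}

\begin{proof}
  The first statement follows by induction on $|\gamma|$. For the
  second, let $a\in\Sigma_L$ and take a geodesic from $1$ to $a$. Let
  $u$ be the last element of $\Gamma$ on it with $|u|<L$, let $us$ be
  the next one, and write $a=(us)v$. This product is aligned and
  $|us|\ge L$, so $|v|<L$. Thus there are finitely many possibilities
  for $u$ and $v$. By \eqref{eq:step}, $a$ lies either in the finite
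  set $uSv$, or in $u\Gamma_pv=uv\,\Gamma_{v^{-1}p}$ for some
  $p\in\Pi$.
\end{proof}

\section{Ping-pong near the graph}
\label{sec:pingpong}

For the rest of the paper, $\rho$, $\phi$, $\mc W$ and $\Omega$ are as
in Theorem~\ref{thm:general}. Each $\sigma\in\Hom(\Gamma,G)$ defines
an action $\hat\sigma$ of $\Gamma$ on $\bd\times M$ by
\[
  \hat\sigma(\gamma)(y,\eta)=(\gamma y,\sigma(\gamma)\eta),
\]
and the graph $E$ of $\phi$ is $\hat\rho$-invariant. The goal of this
section is Proposition~\ref{prop:trap}. Roughly, it says that when
$\sigma$ is near $\rho$, long elements push points near $E$ closer to
$E$, as long as the first coordinate avoids the repelling direction.

\subsection{A neighborhood of the graph}

\begin{lem}
  \label{lem:nbhd}
  The graph $E$ has a compact neighborhood $N\subset\Omega$ such that:
  \begin{enumerate}
  \item[\upshape(N1)] if $(y,\eta)\in N$, $z\in\bd$ and
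    $d(y,z)\ge\delta$, then $\eta\in C_z$;
  \item[\upshape(N2)] if $(y,\eta),(z,\xi)\in N$ and
    $d(y,z)\ge\delta$, then $\eta$ and $\xi$ are opposite.
  \end{enumerate}
\end{lem}

\begin{proof}
  We show that the closed $1/n$-neighborhood of $E$, in any fixed
  metric, works for large $n$. It is eventually contained in $\Omega$.

  If (N1) failed for all $n$, we would get
  $(y_n,\eta_n)\to(y,\eta)\in E$ and points $z_n$ with
  $d(y_n,z_n)\ge\delta$ and $\eta_n\notin C_{z_n}$. This contradicts
  (C1) for the compact set $\{z\in\bd:d(y,z)\ge\delta/2\}$, which
  omits $y=\phi(\eta)$ and eventually contains $z_n$.

  If (N2) failed for all $n$, then since opposition is an open
  condition, a limit would give $(y,\eta),(z,\xi)\in E$ with $y\ne z$
  and with $\eta,\xi$ not opposite. This contradicts (A).
\end{proof}

Fix such an $N$, and a compact neighborhood $N_0$ of $E$ with
$N_0\subset\Int N$. For $x\in\cpt$, define the compact set
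\[
  D(x)=\{(y,\eta)\in N: d(y,x)\ge\delta\}.
\]

\subsection{The inclusion for one piece}

The next lemma is the only place in the main argument where (C2) and
peripheral stability are used.

\begin{lem}
  \label{lem:limit}
  Let $\rho_n\to\rho$ in $\mc W$, let $a_n\in\Gamma$ be distinct, and
  let $w_n\in D(a_n^{-1})$. Suppose that either
  \begin{enumerate}[\upshape(i)]
  \item $\rho_n=\rho$ for all $n$, or
  \item all $a_n$ lie in one coset $g\Gamma_q$, with $q$ parabolic.
  \end{enumerate}
  Then $\hat\rho_n(a_n)w_n\in\Int N_0$ for all large $n$.
\end{lem}

\begin{proof}
  It is enough to show that every accumulation point of
  $\hat\rho_n(a_n)w_n$ lies in $E$. Write $w_n=(y_n,\eta_n)$. Passing
  to a subsequence, assume that
  \[
    a_n^{\pm1}\to z_\pm,\qquad (y_n,\eta_n)\to(y,\eta)\in D(z_-),
    \qquad \rho_n(a_n)\eta_n\to\xi.
  \]
  Since $y\ne z_-$, (X3) gives $a_ny_n\to z_+$. So we must show that
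  $\xi\in\phi^{-1}(z_+)$. By (N1), $\eta$ lies in the open set
  $C_{z_-}$, so the $\eta_n$ eventually lie in a compact set
  $K\subset C_{z_-}$. In case (i), condition (C2) now finishes the
  proof.

  In case (ii), write $a_n=gt_n$ with $t_n\in\Gamma_q$. Then $z_-=q$
  and $z_+=gq$ by (X2). Let $U\supset\phi^{-1}(q)$ be open. By (X2)
  and (C2), the set $T=\{t\in\Gamma_q:\rho(t)K\subset U\}$ is cofinite
  in $\Gamma_q$. For large $n$ we have $t_n\in T$, and peripheral
  stability gives $\rho_n(T)K\subset U$. Therefore
  \[
    \rho(g)^{-1}\xi=\lim_{n\to\infty}\rho_n(t_n)\eta_n\in\overline U.
  \]
  As $U$ is arbitrary, $\xi\in\rho(g)\phi^{-1}(q)=\phi^{-1}(z_+)$.
\end{proof}

By Lemma~\ref{lem:delta}(3) and case (i) of Lemma~\ref{lem:limit}, we
can fix an integer $L\ge1$ such that every $a\in\Gamma$ with
$|a|\ge L$ satisfies
\begin{gather}
  d(x,a^{-1})\ge\delta\ \Longrightarrow\ d(ax,a)<\delta
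  \qquad\text{for all }x\in\cpt,
  \label{eq:boundary}\\
  \hat\rho(a)D(a^{-1})\subset\Int N_0.
  \label{eq:rho}
\end{gather}

\begin{lem}
  \label{lem:piece}
  There is an open neighborhood $\mc W'$ of $\rho$ in $\mc W$ such
  that $\hat\sigma(a)D(a^{-1})\subset N_0$ for all $\sigma\in\mc W'$
  and all $a\in\Sigma_L$.
\end{lem}

\begin{proof}
  If not, then since $\mc W$ is metrizable there are $\rho_n\to\rho$
  in $\mc W$, $a_n\in\Sigma_L$ and $w_n\in D(a_n^{-1})$ with
  $\hat\rho_n(a_n)w_n\notin N_0$. By Lemma~\ref{lem:cut}, we may pass
  to a subsequence in which the $a_n$ are either distinct elements of
  one peripheral coset, or all equal to one element $a$. The first
  possibility contradicts case (ii) of Lemma~\ref{lem:limit}. In the
  second, we may assume $w_n\to w\in D(a^{-1})$. Then
  $\hat\rho_n(a)w_n\to\hat\rho(a)w$, which lies in $\Int N_0$ by
  \eqref{eq:rho}. This is again a contradiction.
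\end{proof}

\subsection{The inclusion for all long elements}

\begin{prop}
  \label{prop:trap}
  Let $\sigma\in\mc W'$ and $|\gamma|\ge L$. If $(y,\eta)\in N$ and
  $d(y,\gamma^{-1})\ge2\delta$, then
  $\hat\sigma(\gamma)(y,\eta)\in N_0$.
\end{prop}

\begin{proof}
  Write $\gamma$ as an aligned product $a_m\cdots a_1$ of elements of
  $\Sigma_L$. Put $w_0=(y,\eta)$ and $w_i=\hat\sigma(a_i)w_{i-1}$, and
  let $y_i$ be the first coordinate of $w_i$. We claim that
  \[
    w_{i-1}\in D(a_i^{-1})\qquad\text{for }1\le i\le m.
  \]
  Given the claim, Lemma~\ref{lem:piece} shows that $w_m\in N_0$, as
  required.

  For $i=1$ it suffices to show that $d(\gamma^{-1},a_1^{-1})<\delta$.
  This is trivial if $m=1$. Otherwise $\gamma=ba_1$ is an aligned
  product with $b\ne1$, so $d(b^{-1},a_1)>2\delta$ by
  Lemma~\ref{lem:delta}(1). Now apply \eqref{eq:boundary} with
  $a=a_1^{-1}$ and $x=b^{-1}$.

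  Suppose the claim holds for some $i<m$. Then $w_i\in N_0\subset N$
  by Lemma~\ref{lem:piece}, and $d(y_i,a_i)<\delta$ by
  \eqref{eq:boundary}. The product $a_{i+1}a_i$ is aligned, so
  $d(a_i,a_{i+1}^{-1})>2\delta$. Hence $d(y_i,a_{i+1}^{-1})>\delta$,
  and $w_i\in D(a_{i+1}^{-1})$.
\end{proof}

\section{Relative stability}
\label{sec:stability}

We now prove Theorem~\ref{thm:general}. Until
Section~\ref{sec:degenerate} we assume that $\bd$ has at least two
points, and we fix $\sigma\in\mc W'$.

\subsection{The deformed boundary extension}

Let $E_\sigma$ be the largest $\hat\sigma$-invariant subset of $N_0$,
that is,
\[
  E_\sigma=\{w\in\bd\times M:\hat\sigma(g)w\in N_0\text{ for all }
  g\in\Gamma\}.
\]
This is a compact subset of $\Omega$. Let $\Lambda_\sigma$ be its
projection to $M$, which is compact and $\sigma(\Gamma)$-invariant.

\begin{lem}
  \label{lem:graph}
  The set $E_\sigma$ is the graph of a continuous equivariant
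  antipodal map $\phi_\sigma:\Lambda_\sigma\to\bd$.
\end{lem}

\begin{proof}
  Let $(y,\eta),(z,\xi)\in E_\sigma$ with $y\ne z$. By
  Lemma~\ref{lem:delta}(2), some $g\in\Gamma$ satisfies
  $d(gy,gz)>2\delta$. The images of both points under $\hat\sigma(g)$
  lie in $N$, so $\sigma(g)\eta$ and $\sigma(g)\xi$ are opposite by
  (N2). By (M2), $\eta$ and $\xi$ are opposite and distinct. Thus
  $E_\sigma$ is the graph of an antipodal map. The map is continuous
  because its graph is compact, and equivariant because its graph is
  invariant.
\end{proof}

\subsection{The deformed strata}

For $z\in\bd$, let $C^\sigma_z$ be the set of all $\eta\in M$ for
which there exist $y\in\bd$ and $g\in\Gamma$ with
\begin{equation}
  \label{eq:strata}
  \hat\sigma(g)(y,\eta)\in\Int N\qquad\text{and}\qquad
  d(gy,gz)>2\delta.
\end{equation}
This set is open. It is also nonempty: take any $y\ne z$, choose $g$
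by Lemma~\ref{lem:delta}(2), and take
$\eta\in\sigma(g)^{-1}\phi^{-1}(gy)$.

\begin{lem}
  \label{lem:c1}
  The map $\phi_\sigma$ and the sets $C^\sigma_z$ satisfy
  \textup{(C1)}.
\end{lem}

\begin{proof}
  Let $K\subset\bd$ be compact, and let $(y,\eta)\in E_\sigma$ with
  $y\notin K$. By Lemma~\ref{lem:delta}(2), the open sets
  $\{z:d(gy,gz)>2\delta\}$, for $g\in\Gamma$, cover $K$. Let
  $F\subset\Gamma$ index a finite subcover. The open set
  \[
    \{\eta'\in M:\hat\sigma(g)(y,\eta')\in\Int N\text{ for all }
    g\in F\}
  \]
  is contained in $C^\sigma_z$ for every $z\in K$. It contains $\eta$,
  because the orbit of $(y,\eta)$ lies in $N_0\subset\Int N$.
\end{proof}

\subsection{Convergence dynamics}

\begin{lem}
  \label{lem:c2}
  Suppose that $\gamma_n^{\pm1}\to z_\pm\in\bd$, that
  $\eta_n\to\eta\in C^\sigma_{z_-}$, and that
  $\sigma(\gamma_n)\eta_n\to\xi$. Then $(z_+,\xi)\in E_\sigma$.
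\end{lem}

\begin{proof}
  Choose $y$ and $g$ so that \eqref{eq:strata} holds for $\eta$ and
  $z=z_-$. Then $y\ne z_-$, so $\gamma_ny\to z_+$ by (X3).

  Fix any $h\in\Gamma$ and put $\beta_n=h\gamma_ng^{-1}$. Then
  $\beta_n^{-1}\to gz_-$. So for large $n$ we have
  \[
    |\beta_n|\ge L,\qquad \hat\sigma(g)(y,\eta_n)\in N,\qquad
    d(gy,\beta_n^{-1})\ge2\delta.
  \]
  Proposition~\ref{prop:trap}, applied to $\beta_n$ and the point
  $\hat\sigma(g)(y,\eta_n)$, gives
  \[
    \hat\sigma(h)\big(\gamma_ny,\sigma(\gamma_n)\eta_n\big)
    =\hat\sigma(\beta_n)\hat\sigma(g)(y,\eta_n)\in N_0.
  \]
  In the limit, $\hat\sigma(h)(z_+,\xi)\in N_0$. Since $h$ was
  arbitrary, $(z_+,\xi)\in E_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} when $\bd$ has at
  least two points]
  By Lemmas~\ref{lem:graph} and~\ref{lem:c1}, it remains to check that
  $\phi_\sigma$ is surjective and satisfies (C2).

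  Given $z_+\in\bd$, choose $\gamma_n\to z_+$ such that
  $\gamma_n^{-1}$ converges to some $z_-$, and choose
  $\eta\in C^\sigma_{z_-}$. By Lemma~\ref{lem:c2}, any accumulation
  point of $\sigma(\gamma_n)\eta$ lies in $\phi_\sigma^{-1}(z_+)$. So
  $\phi_\sigma$ is surjective.

  Suppose that (C2) fails for a sequence $\gamma_n$, a compact set
  $K\subset C^\sigma_{z_-}$ and an open set
  $U\supset\phi_\sigma^{-1}(z_+)$. Along a subsequence there are then
  $\eta_n\in K$ with $\eta_n\to\eta\in K$ and
  $\sigma(\gamma_n)\eta_n\to\xi\notin U$. This contradicts
  Lemma~\ref{lem:c2}.
\end{proof}

\subsection{Boundaries with at most one point}
\label{sec:degenerate}

If $\bd$ is empty, there is nothing to prove. Suppose that
$\bd=\{p\}$, so that $\Gamma=\Gamma_p$. Choose a compact set
$K\subset C_p$ with nonempty interior, and an open set
$U\supset\Lambda$ with $\{p\}\times\overline U\subset\Omega$. By (C2)
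and peripheral stability, there is a cofinite set $T\subset\Gamma$
such that $\sigma(T)K\subset U$ for all $\sigma$ near $\rho$ in
$\mc W$.

For such a $\sigma$, let $\Lambda_\sigma$ be the intersection of the
sets $\overline{\sigma(T')K}$ over all cofinite $T'\subset\Gamma$.
This is a nonempty compact $\sigma(\Gamma)$-invariant subset of
$\overline U$. The constant map $\Lambda_\sigma\to\{p\}$, with stratum
$\Int K$, satisfies (C2) by construction, while (A) and (C1) are
vacuous. This completes the proof of Theorem~\ref{thm:general}, and
with it the proof of Theorem~\ref{thm:stability}. \qed

\end{document}
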